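\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title[A Short Proof for Lecture Hall Polytopes]{A Short Proof of the Br\"and\'en--Solus Theorem on Lecture Hall Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"and\'en and Solus found an explicit quadratic Gr\"obner basis, with square-free initial ideal, for the toric ideal of an $s$-lecture hall simplex whenever consecutive entries of $s$ increase by $0$ or $1$.
This note gives a short proof of their theorem, consisting of one exchange move and one use of the pigeonhole principle.
The same proof applies whenever each entry of $s$ is congruent to $0$ or $1$ modulo the preceding entry.
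A regular, flag and unimodular triangulation follows.
We also recover their integer decomposition theorem for $s$-lecture hall order polytopes from a closed formula.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec: introduction}
Fix a sequence $s=(s_1,\ldots,s_n)$ of positive integers.
The \emph{$s$-lecture hall simplex} of Savage and Schuster \cite{SS12} is
\[
P_n^s:=\left\{\lambda\in\R^n : 0\leq\frac{\lambda_1}{s_1}\leq\cdots\leq\frac{\lambda_n}{s_n}\leq 1\right\}.
\]
For $s=(1,2,\ldots,n)$, the lattice points in its dilates are the lecture hall partitions of Bousquet-M\'elou and Eriksson \cite{BME97}.
Hibi, Olsen and Tsuchiya \cite{HOT18} conjectured that $P_n^s$ always has the integer decomposition property, and even a unimodular triangulation.
Br\"and\'en and Solus \cite{BS20} proved the first conjecture, for the larger class of $s$-lecture hall order polytopes \cite{BL20}.
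Their main theorem settles the second when $s_j-s_{j-1}\in\{0,1\}$ for all $j$.
It says that the relations which replace a pair of lattice points by the lexicographically least pair with the same sum form a reduced Gr\"obner basis with square-free initial ideal.
Their proof passes to multisets and alcoved polytopes, and then reconstructs a standard monomial from its multidegree by a recursion with several cases.

Two other approaches prove related statements.
The first is geometric.
Beck, Braun, K\"oppe, Savage and Zafeirakopoulos \cite{BBKSZ16} triangulated $P_n^{(1,\ldots,n)}$ by induction on $n$, attaching a pyramid to a chimney polytope and invoking the chimney theorem of Haase, Paffenholz, Piechnik and Santos \cite{HPPS21}.
Caicedo, Juhnke and Poullot \cite{CJP25} used the same two operations to obtain regular, flag and unimodular triangulations for a class of sequences that includes all those in Section~\ref{sec: grobner}.
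This implies that some square-free quadratic initial ideal exists, whereas the theorem of \cite{BS20} names the basis.
The second approach is due to Chiriv\`i, Costa Cesari, Fang and Littelmann \cite{CCFL26}, who obtain a quadratic Gr\"obner basis for every $s$ from Lakshmibai--Seshadri paths.
Its initial ideal is in general not square-free, already for $s=(2)$.

In this note we prove the theorem of Br\"and\'en and Solus, with their basis, directly from the inequalities defining $P_n^s$.
The idea is to compare two candidate standard monomials instead of reconstructing one.
We write each as an array with lexicographically sorted rows, and the first column in which the arrays differ leads to two rows that can be improved.
The proof occupies about a page.
It uses no induction on the dimension, no chimney theorem and no theory of marked reductions, and it applies whenever $s_j\equiv 0$ or $1\pmod{s_{j-1}}$ for all $j$.
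Exchanges of a single unit between two lattice points already occur in \cite{BS20}, and the comparison of standard monomials at a first differing coordinate is in the spirit of the $\ell$-exchange property of Herzog, Hibi and Vladoiu \cite{HHV05}.

Section~\ref{sec: IDP} fixes notation and, for completeness, proves the integer decomposition theorem of \cite{BS20}.
Section~\ref{sec: grobner} proves the main theorem, and does not depend on that result.

\section{Integer Decompositions in $s$-Lecture Hall Order Polytopes}
\label{sec: IDP}

\subsection{Lattice polytopes and their toric ideals}
Write $[n]:=\{1,\ldots,n\}$, let $e_1,\ldots,e_n$ be the unit vectors of $\R^n$, and read $\leq$ between vectors coordinatewise.
Let $P\subset\R^n$ be a lattice polytope.
It has the \emph{integer decomposition property} if, for each $k\geq1$, every lattice point of $kP$ is a sum of $k$ lattice points of $P$.
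Given a field $K$, let $K[{\bf x}]$ have one variable $x_u$ for each $u\in P\cap\Z^n$.
The \emph{toric ideal} $\I_P$ is the kernel of
\[
\Phi:K[{\bf x}]\longrightarrow K[z_1^{\pm1},\ldots,z_{n+1}^{\pm1}],
\qquad
x_u\mapsto z_1^{u_1}\cdots z_n^{u_n}z_{n+1}.
\]
Thus two monomials have the same image exactly when they have the same degree and their lattice points have the same sum.

\subsection{A formula for the decomposition}
For a poset $\PP$ on $[n]$, the \emph{$s$-lecture hall order polytope} is
\[
O(\PP,s):=\left\{\lambda\in\R^n : 0\leq\lambda\leq s,\ \mbox{ and }\ \frac{\lambda_i}{s_i}\leq\frac{\lambda_j}{s_j}\ \mbox{ if } i\leq_\PP j\right\}.
\]
A chain gives $P_n^s$.
For lattice points $\lambda,\gamma$ of $O(\PP,s)$, write $\lambda\unlhd\gamma$ if $\gamma_i=s_i$ whenever $\lambda_i\neq0$; this implies $\lambda\leq\gamma$.
The following is \cite[Theorem 1]{BS20}.
The formula in the proof is a closed form of the recursion used there; for chains, see also the canonical decomposition in \cite{CCFL26}.

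\begin{thm}
\label{thm: IDP}
Every $\lambda\in kO(\PP,s)\cap\Z^n$ is, in exactly one way, a sum of lattice points $\lambda^{(1)}\unlhd\cdots\unlhd\lambda^{(k)}$ of $O(\PP,s)$.
If $\gamma$ is a summand in any expression of $\lambda$ as a sum of at most $k$ lattice points of $O(\PP,s)$, then $\lambda^{(1)}\leq\gamma\leq\lambda^{(k)}$.
\end{thm}

\begin{proof}
The chain condition says that, for each $i$, every term after a nonzero term of $\lambda^{(1)}_i,\ldots,\lambda^{(k)}_i$ equals $s_i$.
Exactly one such sequence in $\{0,\ldots,s_i\}$ has sum $\lambda_i$, namely
\[
\lambda^{(r)}_i=s_i\,f_r(\lambda_i/s_i),
\qquad\mbox{where}\qquad
f_r(y):=\min\{1,\max\{0,\,y-k+r\}\}.
\]
Each $f_r$ is weakly increasing with values in $[0,1]$, so $\lambda^{(r)}\in O(\PP,s)$.
Finally, $0\leq\gamma\leq s$ and $0\leq\lambda-\gamma\leq(k-1)s$, so
$\lambda_i^{(1)}=\max\{0,\lambda_i-(k-1)s_i\}\leq\gamma_i\leq\min\{s_i,\lambda_i\}=\lambda_i^{(k)}$.
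\end{proof}

\section{A Square-Free Quadratic Gr\"obner Basis for $s$-Lecture Hall Simplices}
\label{sec: grobner}
From now on we assume that
\begin{equation}
\label{eq: hypothesis}
s_j=q_js_{j-1}+d_j\qquad\mbox{with } q_j\in\Z_{\geq0} \mbox{ and } d_j\in\{0,1\},\qquad 2\leq j\leq n.
\end{equation}
The sequences of \cite{BS20} are those for which every $q_j$ can be taken to be $1$.

Let $L:=P_n^s\cap\Z^n$.
Order vectors lexicographically: $u\succ v$ if the first nonzero entry of $u-v$ is positive.
Give $K[{\bf x}]=K[x_u:u\in L]$ the lexicographic term order in which $x_u>x_v$ when $u\succ v$.
A monomial is \emph{minimal} if it is the least monomial with its image under $\Phi$.
For $u,v\in L$, let $x_{u^-}x_{v^-}$ denote the minimal monomial with the same image as $x_ux_v$.

This agrees with \cite{BS20}, where the point $u$ is represented by the multiset with multiplicity vector
\[
(u_1,\,u_2-u_1,\,\ldots,\,u_n-u_{n-1},\,s_n+1-u_n).
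\]
That encoding is affine, injective and preserves $\succ$, so it changes neither the toric ideal nor the minimal monomials.

\subsection{Lattice points and an exchange lemma}
For $2\leq j\leq n$, put $\delta_j(u):=u_j-q_ju_{j-1}$.
The inequality $u_{j-1}/s_{j-1}\leq u_j/s_j$ reads $\delta_j(u)\geq d_ju_{j-1}/s_{j-1}$.
Hence $\delta_j\geq0$ on $L$.
Rounding up, we see that an integer vector $u$ with $0\leq u\leq s$ lies in $L$ if and only if
\begin{equation}
\label{eq: membership}
\delta_j(u)\geq d_j\qquad\mbox{whenever } u_{j-1}>0.
\end{equation}
The zero entries of a point of $L$ form an initial segment.
So for $u,v\in L$,
\begin{equation}
\label{eq: zeros}
u\succeq v \mbox{ and } u_j=0\quad\Longrightarrow\quad v_1=\cdots=v_j=0.
\end{equation}
We write $u|_t:=(u_1,\ldots,u_t)$.
The next lemma moves one unit from $u_t$ to $v_t$ and adjusts the later coordinates.

\begin{lem}
\label{lem: exchange}
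Let $u,v\in L$ and $t\in[n]$, and suppose that
\begin{enumerate}
\item[(a)] $u-e_t\in L$ and $v_t<s_t$,
\item[(b)] $\delta_j(v)\geq d_j$ for all $j>t$, and
\item[(c)] $(v+e_t)|_t\prec u|_t$.
\end{enumerate}
Then $x_ux_v$ is not minimal.
\end{lem}

\begin{proof}
Define $w$ by $w|_t=e_t|_t$ and $w_j=\min\{q_jw_{j-1},\,s_j-v_j\}$ for $j>t$.
Then $0\leq w\leq s-v$.
We have $u-w\prec u$, and $v+w\prec u$ by (c).
So $x_{u-w}x_{v+w}<x_ux_v$, provided that both new points lie in $L$.
We check \eqref{eq: membership}.

For $j\leq t$, the point $u-w$ inherits \eqref{eq: membership} from $u-e_t$, and $v+w$ inherits it from $v$.
Let $j>t$.
As $u_t>0$, we have $u_{j-1}>0$.
Since $\delta_j(w)\leq0$, it follows that $\delta_j(u-w)\geq\delta_j(u)\geq d_j$.
This also gives $u-w\geq0$, one coordinate at a time.
As for $v+w$, either $\delta_j(w)=0$, and then $\delta_j(v+w)\geq d_j$ by (b), or $v_j+w_j=s_j$, and then $\delta_j(v+w)\geq s_j-q_js_{j-1}=d_j$.
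\end{proof}

\subsection{The lexicographic basis}
The next two theorems extend \cite[Theorems 2 and 3]{BS20} to all sequences satisfying \eqref{eq: hypothesis}.

\begin{thm}
\label{thm: pairwise}
A monomial is minimal if and only if all its quadratic divisors are minimal.
\end{thm}

\begin{proof}
Divisors of a minimal monomial are minimal, because term orders respect multiplication.
It therefore suffices to show that two monomials with the same image, all of whose quadratic divisors are minimal, are equal.
Suppose they are not, and list their lattice points as the rows of two arrays
\[
u^1\succeq\cdots\succeq u^k
\qquad\mbox{and}\qquad
v^1\succeq\cdots\succeq v^k,
\qquad\mbox{with}\qquad
\sum_c u^c=\sum_c v^c.
\]
Let $i$ be the first column in which the arrays differ, and let $a$ be the first row in which they differ in that column.
By symmetry we may assume $u^a_i>v^a_i$.
The column sums agree, so $u^b_i<v^b_i$ for some $b>a$.
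We apply Lemma~\ref{lem: exchange} to $u^b$ and an earlier row, which gives a contradiction.

\smallskip
\emph{Case 1: $\delta_j(u^b)\geq d_j$ for all $j>i$.}
Take $(u,v,t)=(u^a,u^b,i)$, so that (b) holds.
The point $u^a-e_i$ lies in $L$, because $u^a$ agrees with $v^a\in L$ before column $i$ and exceeds it there.
Also $u^b_i<v^b_i\leq s_i$, so (a) holds.
Condition (c) follows from
\[
(u^b+e_i)|_i\ \preceq\ v^b|_i\ \preceq\ v^a|_i\ \prec\ u^a|_i.
\]

\emph{Case 2: $\delta_t(u^b)<d_t$ for some $t>i$.}
Choose the largest such $t$.
Then $d_t=1$ and $\delta_t(u^b)=0$, so \eqref{eq: membership} forces $u^b_{t-1}=u^b_t=0$.
By \eqref{eq: zeros}, $\delta_t(u^c)=0$ for all $c\geq b$.
On the other hand $v^b_i>0$, so for all $c\leq b$ we have $v^c_{t-1}>0$ by \eqref{eq: zeros}, and hence $\delta_t(v^c)\geq1$.
Since $\delta_t$ is linear and is nonnegative on $L$,
\[
\sum_{c=1}^{b-1}\delta_t(u^c)=\sum_{c=1}^k\delta_t(v^c)\geq b.
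\]
Thus $\delta_t(u^c)\geq2$ for some $c<b$.
Take $(u,v,t)=(u^c,u^b,t)$.
Condition (a) holds by \eqref{eq: membership} and $u^b_t=0$, and (b) holds by the choice of $t$.
Condition (c) holds because $(u^b+e_t)|_t=(0,\ldots,0,1)$ while $u^c_t\geq2$.
\end{proof}

\begin{thm}
\label{thm: grobner}
If $s$ satisfies \eqref{eq: hypothesis}, then
\[
G:=\{\underline{x_ux_v}-x_{u^-}x_{v^-} : u,v\in L \mbox{ and } x_ux_v \mbox{ is not minimal}\}
\]
is the reduced Gr\"obner basis of $\I_{P_n^s}$ for the lexicographic order.
The underlined monomials are its initial terms, and they are square-free.
\end{thm}

\begin{proof}
By definition, $G\subset\I_{P_n^s}$ and its initial terms are as marked.
The initial monomial of a nonzero $f\in\I_{P_n^s}$ must cancel under $\Phi$ against smaller monomials of $f$, so it is not minimal.
By Theorem~\ref{thm: pairwise}, it is divisible by an underlined monomial.
Hence $G$ is a Gr\"obner basis.
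It is reduced because its initial terms are distinct quadratic monomials and its other terms are minimal.
Finally, if $v+w=2u$ with $v\neq u$, then $v\succ u$ or $w\succ u$.
So $x_u^2$ is always minimal.
\end{proof}

To pass to triangulations we use a standard correspondence \cite[Theorem 8.3 and Corollary 8.9]{S96}.
Let $P\subset\R^n$ be a lattice polytope for which the vectors $(u,1)$, $u\in P\cap\Z^n$, generate $\Z^{n+1}$.
Then the radical of any monomial initial ideal of $\I_P$ is the Stanley--Reisner ideal of a regular triangulation of $P$, and this triangulation is unimodular if and only if the initial ideal is square-free.
Recall that a triangulation is \emph{flag} if all its minimal non-faces have two elements.
The following is \cite[Corollary 1]{BS20} when every $q_j$ is $1$, and is contained in \cite[Theorem B]{CJP25} in general.

\begin{cor}
If $s$ satisfies \eqref{eq: hypothesis}, and in particular if $s_j-s_{j-1}\in\{0,1\}$ for $2\leq j\leq n$, then $P_n^s$ has a regular, flag and unimodular triangulation.
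\end{cor}

\begin{proof}
The set $L$ contains $0$, and for each $j\in[n]$ it contains both $p=(0,\ldots,0,s_{j+1},\ldots,s_n)$ and $p+e_j$.
So the vectors $(u,1)$ generate $\Z^{n+1}$.
By Theorem~\ref{thm: grobner}, the lexicographic initial ideal is generated by square-free quadratic monomials, and the correspondence applies.
\end{proof}

\begin{rem}
The proof of Theorem~\ref{thm: pairwise} uses only that no two rows of either array satisfy the hypotheses of Lemma~\ref{lem: exchange}.
Taking $k=2$ gives a converse to the lemma.
Hence two points $u\succ v$ of $L$ span an edge of the triangulation if and only if no $t\in[n]$ satisfies (a), (b) and (c).
\end{rem}

\end{document}
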